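\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\Demes}{\mathbb{D}}
\newcommand{\Marks}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Vis}{\mathcal{V}}
\newcommand{\lik}{\mathcal{L}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{The cost of the exact likelihood for Markov genealogy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the likelihood of a genealogy generated by a structured, nonlinear population process as a mixture of linear birth-death likelihoods, each corrected by an explicit weight.
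For density-dependent models observed for a time $T$, the resulting unbiased estimator attains mean error $\varepsilon$ with $e^{O(T)}\varepsilon^{-O(1)}$ replicates, whatever the population size $N$, the initial state, and the number of samples.
This yields a polynomial-time algorithm when $T=O(\log N)$.
The guarantee is an average over genealogies, and this cannot be avoided: with two demes, it is NP-hard to decide whether a likelihood is positive.
Under a cryptographic hypothesis, the exponential dependence on $T$ is also optimal.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Phylodynamic inference} uses the pattern of ancestry among sampled genomes to learn about the population that produced them \citep{Grenfell2004}.
Its basic ingredient is the likelihood of a genealogy under a population model.
The models of most interest in epidemiology are \emph{nonlinear}, since infections compete for hosts, and \emph{structured}, since infections differ in stage, place, or infectiousness.
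The classes in which lineages reside are called \emph{demes}, and the genealogy does not show which deme a lineage occupies.

Either feature alone is manageable.
For linear structured models, lineages are independent and the likelihood is computed by a recursion on the tree \citep{Maddison2007,Stadler2013}.
For nonlinear models with one deme, \citet{King2022} showed that the likelihood given the population history is a product of local factors (their Theorem~2).
They deduced a filter equation for the likelihood, which also justifies the algorithm of \citet{Vaughan2019}.
When both features are present, it is usual to approximate, by a structured coalescent \citep{Volz2012,Mueller2017} or by a mean-field limit \citep{DeWitt2023}.

The closest earlier work is that of \citet{King2026}, who extend the exact filter equation to structured models.
Their equation has one unknown for each population state and each assignment of demes to the lineages present.
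With $\ell$ lineages and two demes, there are up to $2^\ell$ assignments.
The equation is therefore solved by Monte Carlo, and we know of no polynomial bound on the effort this requires.

In this paper, we give a different exact expression for the likelihood (Theorem~\ref{thm:exact}), in which the sum over deme assignments is carried out by the linear recursion.
Our main result (Theorem~\ref{thm:main}) is that, for density-dependent models, the remaining expectation can be estimated with a number of replicates that depends on neither the size of the population nor that of the genealogy.
This number grows at most exponentially with the length $T$ of the observation period.
One would like a polynomial-time algorithm for every genealogy and every $T$.
Theorem~\ref{thm:np} rules out the first unless $\mathrm{P}=\mathrm{NP}$, and Theorem~\ref{thm:horizon} rules out the second under a cryptographic hypothesis.

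Several of our tools are borrowed.
Importance sampling of the unobserved parts of a tree has been used by \citet{Kudlicka2019} and, for nonlinear models, by \citet{Richter2020}.
Conditional simulation of a linear model is a form of stochastic mapping \citep{Freyman2019}.
That a mean-field system can stay within bounded relative entropy of an independent one is known from the theory of propagation of chaos \citep{BenArous1999}.
Our truncation of importance weights follows \citet{Chatterjee2018}, and our random choice of linear model is a two-part code in the sense of \citet{Barron1991}.
The step that makes the bound uniform is to encode the population trajectory on the square-root scale, with $O(1)$ bits per unit time, even when some compartments are nearly empty.

We define the population process in \S\ref{sec:prelim} and give examples in \S\ref{sec:examples}.
In \S\ref{sec:gen}, we construct the genealogies and the linear processes with which we compare them.
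The theorems are proved in \S\ref{sec:results} and illustrated in \S\ref{sec:illus}.
Their limits are set out in \S\ref{sec:disc}.

\section{Mathematical preliminaries}\label{sec:prelim}

\para{Population process}
We observe a population during $[0,T]$, choosing the time unit so that $T$ is a positive integer.
Its state $X(t)\in\mathbb{Z}_+^d$ gives the sizes of $d$ compartments, and $X(0)=x_0$ is fixed.
The compartments in a subset $\Demes$ are the demes, whose members we call \emph{individuals}.
Events have \emph{marks} in a finite set $\Marks$.
A mark $u$ specifies
\begin{itemize}
\item a \emph{source} deme $s(u)$;
\item a finite, possibly empty, list $o(u)=(o_1(u),o_2(u),\dots)$ of demes;
\item an increment $v_u\in\mathbb{Z}^d$ of the state;
\item a \emph{label} $\lab(u)\in\mathbb{Z}_+$.
\end{itemize}
At such an event, one member of $s(u)$ is replaced by offspring in the demes listed in $o(u)$.
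A surviving parent counts as one of its own offspring.
This determines the coordinates of $v_u$ in $\Demes$, and the others are arbitrary.
If $\lab(u)\ne0$, the source individual is \emph{sampled} and the label is recorded.
Labels may, but need not, reveal the deme.

Each member of $s(u)$ undergoes events of mark $u$ at a measurable rate $a_u(t,x)$, so the total rate is $\alpha_u(t,x)=x_{s(u)}a_u(t,x)$.
We assume that the process is non-explosive.

\para{Density dependence}
Square roots, squares, and integer parts of vectors are taken coordinatewise, and $\|\cdot\|$ is the Euclidean norm.
We call the model \emph{density dependent}, with size $N\in\mathbb{N}$ and constant $K\ge1$, if the rates are defined on $[0,N]^d$ and the following hold.
\begin{enumerate}
\item[(D1)] The process remains in $\{0,\dots,N\}^d$.
\item[(D2)] $a_u\le K$ and $\bigl|\sqrt{a_u(t,x)}-\sqrt{a_u(t,y)}\bigr|\le KN^{-1/2}\|\sqrt x-\sqrt y\|$.
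\item[(D3)] $\alpha_u(t,x)\le Kx_i$ whenever $v_{u,i}<0$.
\end{enumerate}
We extend $a_u$ and $\alpha_u$ to $\mathbb{R}_+^d$ by truncating each coordinate at $N$.
Then (D2) and (D3) persist, and
\begin{equation}\label{eq:lip}
\alpha_u\le KN,\qquad \bigl|\sqrt{\alpha_u(t,x)}-\sqrt{\alpha_u(t,y)}\bigr|\le 2K\|\sqrt x-\sqrt y\|.
\end{equation}
The letters $C,c,\eta$ denote positive constants that depend only on $K$, $d$, and the list of marks.
In particular, they do not depend on $N$, $T$, or $x_0$.
Their values may change from line to line.

\para{Histories}
Let $o^0$ list the demes of the initial individuals.
We name these individuals by their positions in $o^0$, and we name the $k$-th offspring of individual $n$ by $(n,k)$.
A \emph{history} is a finite sequence $\omega=(t_j,u_j,n_j)_j$ with $0<t_1<t_2<\dots<T$, where $n_j$ is living in deme $s(u_j)$ just before $t_j$.
It determines $X(t)=x_0+\sum_{t_j\le t}v_{u_j}$.
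On the set $\Omega$ of histories, let $\pi$ be counting measure on marks and names times Lebesgue measure on times.
The population process has $\pi$-density
\begin{equation}\label{eq:P}
P(\omega)=\prod_j a_{u_j}\bigl(t_j,X(t_j-)\bigr)\,\exp\Bigl(-\int_0^T\sum_u\alpha_u(t,X(t))\dd t\Bigr),
\end{equation}
with $P(\omega)=0$ if $X$ leaves the state space.
We write $\Filt_t$ for its natural filtration.

\section{Examples}\label{sec:examples}

\para{Mass-action models}
Suppose that $a_u$ is a polynomial in $x/N$ whose coefficients are bounded, non-negative functions of time.
Then $\sqrt{a_u}$ is the Euclidean norm of a vector of monomials in $\sqrt{x/N}$, so (D2) holds.
Condition (D3) holds if $\alpha_u$ contains the factor $x_i$ for each compartment $i$ that it depletes.
This covers the usual closed SIR, SEIR, multi-strain, and metapopulation models.
Rates that are Lipschitz in $x/N$ and bounded above and away from zero also satisfy (D2).

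\para{SEIR model}
The demes are $E$ and $I$.
Transmission has source $I$, offspring $(I,E)$, and rate $\beta x_S/N$, and it reduces $x_S$ by one.
Progression has source $E$, offspring $(I)$, and rate $\sigma$.
Recovery has source $I$, no offspring, and rate $\gamma$.
Sampling has source $I$, offspring $(I)$, label $1$, and rate $\psi$.

\para{Events that involve no lineage}
Waning of immunity and similar events are assigned to an extra deme of $N$ individuals, who are never sampled and are replaced by themselves at each event.
Host births can be treated as transitions out of a compartment of vacancies.

\para{Superspreading}
An event that infects $k\ge2$ hosts at once has $k+1$ offspring.
The rate $\beta\,((x_S-k+1)_+/N)^k$ satisfies (D2) and (D3).

\para{Moran process}
Each of our events has a single source individual.
We therefore exclude the Moran process, in which one individual gives birth as another dies, and the simultaneous sampling of several individuals.

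\section{Genealogy processes}\label{sec:gen}

\para{Visible genealogy}
An individual is \emph{visible} if it, or one of its descendants, is sampled.
An event is a \emph{node} if it is a sampling event or has at least two visible offspring.
The \emph{parent} of a node is the latest earlier node on its line of ancestry, if there is one.
The \emph{visible genealogy} $\Vis(\omega)$ records the time $t_e$, the label $\lab(e)$, and the parent of each node $e$.
We write $\ch(e)$ for the set of children of $e$, and $|\Vis|$ for the number of nodes.
The set $\mathrm{top}(\Vis)$ of nodes without a parent is in bijection with the visible initial individuals.

Let $\nu$ be counting measure on labels and parent maps times Lebesgue measure on ordered node times.
The marks and names in a history determine which of its events are nodes.
Hence $\pi(\mathrm{d}\omega)=\pi_\Vis(\mathrm{d}\omega)\,\nu(\mathrm{d}\Vis)$, where $\pi_\Vis$ sums over the sequences of marks and names compatible with $\Vis$ and integrates over the times of the events that are not nodes.
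The \emph{likelihood} is
\begin{equation}\label{eq:lik}
\lik(\Vis)=\int P\dd\pi_\Vis .
\end{equation}
It is a probability density with respect to $\nu$.
Up to the normalization of $\nu$, it is the quantity computed by the filter equations of \citet{King2022,King2026}.

\para{Linear processes}
Let $b_u(t)$ be positive, bounded, measurable functions of time alone.
In the associated \emph{linear process}, individuals act independently with per capita rates $b_u(t)$.
Compartments that are not demes play no role and may become negative.

To obtain a finite algorithm later, we allow a \emph{mesh} $h\ge0$.
If $h=0$, put $t^+=t$.
Otherwise, let $t^+$ be the smaller of $T$ and the first multiple of $h$ after $t$.
An individual created at time $t$ is \emph{dormant} until $t^+$ and \emph{active} afterwards.
The initial individuals are active, and only active individuals undergo events.
Let $\Omega_h$ be the set of histories that obey this rule, so that $\Omega_0=\Omega$.
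The linear process has density
\begin{equation}\label{eq:Q}
Q(\omega)=\ind_{\Omega_h}(\omega)\prod_j b_{u_j}(t_j)\,\exp\Bigl(-\int_0^T\sum_u X^{\mathrm{act}}_{s(u)}(t)\,b_u(t)\dd t\Bigr),
\end{equation}
where $X^{\mathrm{act}}$ counts active individuals.
Its likelihood $\lik_b(\Vis)=\int Q\dd\pi_\Vis$ is again a probability density.

We recall how $\lik_b$ is computed \citep{Maddison2007,Stadler2013}.
Let $\Marks_i(l)$ be the set of marks with source $i$ and label $l$, and put $B_i(t,r)=\int_t^r\sum_{s(u)=i}b_u$.
For a set $\mathsf A$ of nodes and a list $o$ of demes, write
\[
\Phi(\mathsf A,o,t)=\sum_{\iota}\ \prod_{e\in\mathsf A}g_{e,o_{\iota(e)}}(t)\prod_{k\notin\iota(\mathsf A)}p_{o_k}(t),
\]
where $\iota$ ranges over the injections of $\mathsf A$ into the positions of $o$.
Here $g_{e,i}(t)=0$ for $t\ge t_e$, and otherwise $p$ and $g$ are the bounded non-negative solutions of
\begin{align}
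p_i(t)&=e^{-B_i(t,T)}+\sum_{u\in\Marks_i(0)}\int_t^Te^{-B_i(t,r)}b_u(r)\,\Phi(\varnothing,o(u),r^+)\dd r,\label{eq:p}\\
g_{e,i}(t)&=e^{-B_i(t,t_e)}\sum_{u\in\Marks_i(\lab(e))}b_u(t_e)\,\Phi(\ch(e),o(u),t_e^+)\notag\\
&\qquad+\sum_{u\in\Marks_i(0)}\int_t^{t_e}e^{-B_i(t,r)}b_u(r)\,\Phi(\{e\},o(u),r^+)\dd r.\label{eq:g}
\end{align}

\begin{lemma}\label{lem:linear}
We have $\lik_b(\Vis)=\Phi(\mathrm{top}(\Vis),o^0,0)$.
If this is positive, one can draw a history from $Q\dd\pi_\Vis/\lik_b(\Vis)$ by expanding it according to \eqref{eq:p} and \eqref{eq:g}, choosing at each step one term with probability proportional to its value.
\end{lemma}

\begin{proof}
Consider an active individual in deme $i$ at time $t$.
Let $p_i(t)$ be the probability that it is invisible.
Let $g_{e,i}(t)$ be the density with which it generates exactly the subtree of $\Vis$ whose first node is $e$.
Individuals are independent, and subtrees are distinguished by their node times.
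Thus $\Phi(\mathsf A,o,t)$ is the density with which a list $o$ of active individuals generates exactly the subtrees headed by $\mathsf A$.

Now condition on the individual's first event.
If the individual is invisible, either there is no event, or the event is not a sample and has no visible offspring.
If it generates the subtree at $e$, either the event is $e$, or it is not a sample and has one visible offspring.
This gives \eqref{eq:p} and \eqref{eq:g}.
Restricting the number of generations gives the Picard iterates of these equations.
Gronwall's inequality, with induction from the leaves, shows that the iterates are bounded and that the bounded solution is unique.

Finally, along any history, the probabilities of the successive choices telescope to $Q(\omega)/\lik_b(\Vis)$, which has $\pi_\Vis$-integral one.
\end{proof}

The offspring lists have bounded length, but $o^0$ does not.
To evaluate $\Phi(\mathsf A,o^0,0)$, let $\Gamma_n$ be the coefficient of $\prod_iy_i^{n_i}$ in $\prod_{e\in\mathsf A}\sum_{i\in\Demes}g_{e,i}(0)\,y_i$.
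Then
\begin{equation}\label{eq:root}
\Phi(\mathsf A,o^0,0)=\sum_{n\le x_0}\Gamma_n\prod_{i\in\Demes}\frac{x_{0,i}!}{(x_{0,i}-n_i)!}\,p_i(0)^{x_{0,i}-n_i}.
\end{equation}
Multiplying out one factor at a time gives all the $\Gamma_n$ in $O(1+|\mathsf A|^{|\Demes|})$ operations.
Retracing the multiplication draws the demes of the roots, which are then assigned to uniformly chosen distinct members of those demes.

\para{Codes}
Suppose now that the model is density dependent.
We construct a countable family of linear processes.
Fix an integer $\kappa\ge\max\{1,2K\sum_u\|v_u\|_1\}$ depending only on $K$ and the marks.
Put $\tau=1/(\kappa N)$ and $[t]=\tau\lfloor t/\tau\rfloor$.

A \emph{code} is a sequence $z=(J_k,\zeta_k)_{k=0}^{T-1}$ with $J_k\in\{1,2,\dots\}$ and $\zeta_k\in\mathbb{Z}^d$.
It defines a \emph{forecast} $m$ by $m(0-)=x_0$ and
\begin{equation}\label{eq:m}
m(k)=\Bigl(\bigl\lfloor\sqrt{m(k-)}\bigr\rfloor+\zeta_k\Bigr)^2,\qquad
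m'(t)=\sum_uv_u\,\alpha_u(t,m([t]))\quad\text{on }[k,k+1).
\end{equation}
This is Euler's scheme for the deterministic model, corrected once per unit time.
By (D3), the outflow from compartment $i$ has rate at most $\kappa\,m_i([t])/2$.
With \eqref{eq:lip}, this gives
\begin{equation}\label{eq:step}
m_i(t)\ge\tfrac12m_i([t])\ge0,\qquad
\bigl\|\sqrt{m(t)}-\sqrt{m([t])}\bigr\|^2\le\|m(t)-m([t])\|_1\le\tfrac12 .
\end{equation}
The linear process with code $z$ has rates
\begin{equation}\label{eq:b}
b^z_u(t)=a_u(t,m([t]))+J_k/N,\qquad t\in[k,k+1).
\end{equation}
We write $Q_z$ and $\lik_z$ for its density and likelihood.
We give codes the probability distribution
\[
q(z)=\prod_{k=0}^{T-1}3^{-d}\,2^{-J_k-\|\zeta_k\|_1}.
\]

Conversely, each history with $P(\omega)>0$ has a code $z(\omega)$, defined recursively by
\begin{equation}\label{eq:code}
\zeta_k=\bigl\lfloor\sqrt{X(k)}\bigr\rfloor-\bigl\lfloor\sqrt{m(k-)}\bigr\rfloor,\qquad
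J_k=\max\bigl\{1,\lceil\|\Psi\|_{(k)}\rceil\bigr\}.
\end{equation}
Here $\Psi(t)=\|\sqrt{X(t)}-\sqrt{m([t])}\|^2$, and $\|\cdot\|_{(k)}$ is the norm of $L^2[k,k+1]$.
For this code, $m(k)=\lfloor\sqrt{X(k)}\rfloor^2$.
We define $z(\omega)$ arbitrarily when $P(\omega)=0$.

\section{Results}\label{sec:results}

Given $\Vis$, draw a code $z$ from $q$ and compute $\lik_z(\Vis)$.
If this is zero, put $Z=0$.
Otherwise, draw $\omega$ from the linear process conditioned on $\Vis$, as in Lemma~\ref{lem:linear}, and put
\begin{equation}\label{eq:Z}
Z=\ind\{z(\omega)=z\}\,\frac{\lik_z(\Vis)}{q(z)}\,\frac{P(\omega)}{Q_z(\omega)}.
\end{equation}
When $h=0$, the last ratio equals
\begin{equation}\label{eq:W}
W_z(\omega)=\prod_j\frac{a_{u_j}(t_j,X(t_j-))}{b^z_{u_j}(t_j)}\,
\exp\Bigl(-\int_0^T\sum_uX_{s(u)}(t)\bigl[a_u(t,X(t))-b^z_u(t)\bigr]\dd t\Bigr),
\end{equation}
which involves only the times and marks of events.
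Since $Q_z>0$ on $\Omega_h$,
\[
\E Z=\sum_z\int_{\Omega_h}\ind\{z(\omega)=z\}\,P\dd\pi_\Vis=\int_{\Omega_h}P\dd\pi_\Vis .
\]
We have proved the following.

\begin{thm}\label{thm:exact}
For every $h\ge0$, $\E Z=\int_{\Omega_h}P\dd\pi_\Vis$.
In particular, for $h=0$, $Z$ is unbiased and
\[
\lik(\Vis)=\sum_z\lik_z(\Vis)\;\E_z\bigl[W_z(\omega)\,\ind\{z(\omega)=z\}\bigm|\Vis\bigr],
\]
where $\E_z$ refers to the linear process with code $z$.
\end{thm}

The calculation holds for any countable family of linear processes, any measurable map $z(\cdot)$, and any density $P$, with $W_z=P/Q_z$.
The identity therefore also applies when rates depend on the individual, for example through its age, or on the whole past.
The particular family \eqref{eq:b} is needed for the error bound.

\begin{thm}\label{thm:main}
Suppose that the model is density dependent.
Let $\widehat\lik_M(\Vis)$ be the mean of $M$ independent copies of $Z$.
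Then
\begin{equation}\label{eq:main}
\int\E\bigl|\widehat\lik_M(\Vis)-\lik(\Vis)\bigr|\,\nu(\mathrm{d}\Vis)\le e^{CT}M^{-c}+CNTh .
\end{equation}
\end{thm}

The left side is the mean relative error when $\Vis$ is drawn from the model.
For $h=0$, the right side does not involve $N$ or $x_0$, although $\Vis$ may contain of order $NT$ samples.
The proof rests on the fact that the code of a typical history is short.

\begin{lemma}\label{lem:code}
Let $\omega$ have density $P$, and let $Y=\sum_{k<T}(J_k+\|\zeta_k\|_1)$ be computed from $z(\omega)$.
Then $\E e^{\eta Y}\le e^{CT}$.
\end{lemma}

\begin{proof}
Fix $k$ and condition on $\Filt_k$, which determines the forecast on $[k,k+1)$.
Let $t\in[k,k+1]$, with $m(k+1)$ read as a left limit.
Let $R_u$ be the number of events of mark $u$ in $(k,t]$, and put
\[
A_u=\int_k^t\alpha_u(r,X(r))\dd r,\qquad
\bar A_u=\int_k^t\alpha_u(r,m([r]))\dd r,\qquad
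G=2K\Bigl(\int_k^t\Psi\Bigr)^{1/2}.
\]
Note that $\bar A_u$ is $\Filt_k$-measurable.
By \eqref{eq:lip} and the triangle inequality in $L^2$, $|\sqrt{A_u}-\sqrt{\bar A_u}|\le G$.
Hence
\begin{equation}\label{eq:AA}
A_u\le2\bar A_u+2G^2,\qquad|A_u-\bar A_u|\le2G\sqrt{\bar A_u}+G^2 .
\end{equation}

\emph{Step 1: the size of a compartment controls the flow through it.}
Let $F_i=\sum_{u:v_{u,i}>0}v_{u,i}\bar A_u$ be the forecast inflow to compartment $i$.
By (D3) and \eqref{eq:step}, the outflow has rate at most $\kappa\,m_i(t)$.
Thus $m_i'\ge F_i'-\kappa m_i$, and so $m_i(k)+F_i\le e^\kappa m_i(t)$.
The total outflow is at most $m_i(k)+F_i$.
Therefore
\begin{equation}\label{eq:flow}
m_i(k)+\sum_u|v_{u,i}|\,\bar A_u\le2e^{\kappa}m_i(t).
\end{equation}

\emph{Step 2: fluctuations of the event counts.}
For $|\theta|\le1$, we have $e^\theta-1-\theta\le\theta^2$.
The exponential supermartingale of a counting process therefore gives
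\[
\E\bigl[e^{\theta(R_u-A_u)-\theta^2A_u}\bigm|\Filt_k\bigr]\le1 .
\]
For integers $j\ge1$, put $\theta_{u,j}=\min\{1,(j/\bar A_u)^{1/2}\}$, which is $1$ if $\bar A_u=0$.
Let $\xi(t)$ be the least $j\ge1$ such that
\[
\theta_{u,j}|R_u-A_u|-\theta_{u,j}^2A_u\le j\qquad\text{for all }u .
\]
By Markov's inequality, $\Prob[\xi(t)>j\mid\Filt_k]\le2|\Marks|e^{-j}$, so that
\begin{equation}\label{eq:xi}
\E\bigl[e^{\xi(t)/2}\bigm|\Filt_k\bigr]\le C .
\end{equation}
Take $j=\xi(t)$.
The first part of \eqref{eq:AA} gives
\[
|R_u-A_u|\le j/\theta_{u,j}+\theta_{u,j}A_u\le j+3\sqrt{j\bar A_u}+2G^2 .
\]
With $H=\sqrt{\xi(t)}+G\ge1$, the second part then gives
\begin{equation}\label{eq:R}
|R_u-\bar A_u|\le3H\bigl(H+\sqrt{\bar A_u}\bigr).
\end{equation}

\emph{Step 3: fluctuations of the state.}
We have
\[
X_i(t)-m_i(t)=X_i(k)-m_i(k)+\sum_uv_{u,i}(R_u-\bar A_u)
\]
and $|X_i(k)-m_i(k)|\le2\sqrt{m_i(k)}+1$.
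By \eqref{eq:flow} and \eqref{eq:R},
\[
|X_i(t)-m_i(t)|\le CH\bigl(H+\sqrt{m_i(t)}\bigr).
\]
Put $\Delta=|\sqrt{X_i(t)}-\sqrt{m_i(t)}|$.
The left side is at least $\Delta\max\{\Delta,\sqrt{m_i(t)}\}$.
If $\Delta\ge H$, the right side is at most $2CH\max\{\Delta,\sqrt{m_i(t)}\}$.
In every case, then, $\Delta\le CH$, and
\begin{equation}\label{eq:state}
\bigl\|\sqrt{X(t)}-\sqrt{m(t)}\bigr\|^2\le C\Bigl(\xi(t)+\int_k^t\Psi\Bigr).
\end{equation}
By \eqref{eq:step}, $\Psi(t)$ obeys the same bound with a larger $C$.
Gronwall's inequality yields $\int_k^{k+1}\Psi\le C\|\xi\|_{(k)}$, and hence $\|\Psi\|_{(k)}\le C\|\xi\|_{(k)}$.
Using \eqref{eq:state} at $t=k+1$, and defining $\zeta_T$ by \eqref{eq:code} as well, we obtain
\begin{equation}\label{eq:block}
J_k+\|\zeta_{k+1}\|_1\le C\bigl(\|\xi\|_{(k)}+\xi(k+1)\bigr).
\end{equation}

\emph{Step 4: exponential moments.}
The function $y\mapsto\cosh(\sqrt y/2)$ is convex, since its power series has positive coefficients.
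By Jensen's inequality,
\[
\cosh\bigl(\|\xi\|_{(k)}/2\bigr)\le\int_k^{k+1}\cosh(\xi(t)/2)\dd t .
\]
Together with \eqref{eq:xi}, \eqref{eq:block}, and the Cauchy--Schwarz inequality, this shows that
\[
\E\bigl[e^{\eta(J_k+\|\zeta_{k+1}\|_1)}\bigm|\Filt_k\bigr]\le C
\]
for small $\eta$.
The exponent is $\Filt_{k+1}$-measurable and $\zeta_0=0$, so iterating over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ have density $P$ and put $\Vis=\Vis(\omega)$.
Let $Z^*$ be the value of \eqref{eq:Z} at $z=z(\omega)$ if $\omega\in\Omega_h$, and zero otherwise.
We first show that
\begin{equation}\label{eq:moment}
\E\bigl[(Z^*/\lik(\Vis))^{\eta}\bigr]\le e^{CT}.
\end{equation}
For each fixed code $z$, define
\[
\chi_z=\int_0^T\sum_uX_{s(u)}(t)\,\frac{\bigl(a_u(t,X(t))-b^z_u(t)\bigr)^2}{b^z_u(t)}\dd t .
\]
The product $PW_ze^{-\chi_z}$ is \eqref{eq:P} with $a_u$ replaced by $a_u^2/b^z_u$, so its integral is at most one.
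Each $\lik_z$ is a probability density.
Consequently, the random variables
\[
U_1=\sum_zq(z)\,W_ze^{-\chi_z},\qquad U_2=\sum_zq(z)\,\frac{\lik_z(\Vis)}{\lik(\Vis)}
\]
both have mean at most one.
Since $X^{\mathrm{act}}\le X$, we have $P/Q_z\le W_z$ on $\Omega_h$.
Keeping only the term $z=z(\omega)$ in each sum, we find
\begin{equation}\label{eq:Zstar}
Z^*/\lik(\Vis)\le U_1U_2\,e^{\chi_z}q(z)^{-3},\qquad z=z(\omega).
\end{equation}
In particular, it does not matter that $z(\omega)$ depends on the whole history.

We now bound $\chi_z$ for this code.
For $t\in[k,k+1)$, write $a=a_u(t,X(t))$, $\bar a=a_u(t,m([t]))$, $b=\bar a+J_k/N$, and $\delta=|\sqrt a-\sqrt{\bar a}|$.
Then $|a-b|\le2\delta\sqrt{\bar a}+\delta^2+J_k/N$, and $N\delta^2\le K^2\Psi$ by (D2).
Hence
\[
N\,\frac{(a-b)^2}{b}\le3\Bigl(4K^2\Psi+\frac{K^4\Psi^2}{J_k}+J_k\Bigr).
\]
The integral of the right side over $[k,k+1)$ is at most $CJ_k$, because $\|\Psi\|_{(k)}\le J_k$.
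By (D1), it follows that $\chi_z\le CY$.
Also $\log(1/q(z))\le CY$, since $Y\ge T$.
Thus \eqref{eq:Zstar} is at most $U_1U_2e^{CY}$.
H\"older's inequality and Lemma~\ref{lem:code} give \eqref{eq:moment}, after decreasing $\eta$.

Next, fix $\Vis$ and split $Z$ according to whether it exceeds $\sqrt M\lik(\Vis)$.
Since $\E Z\le\lik(\Vis)$, the lower part has second moment at most $\sqrt M\lik(\Vis)^2$.
Therefore
\[
\E\bigl|\widehat\lik_M-\E Z\bigr|\le M^{-1/4}\lik(\Vis)+2\,\E\bigl[Z\,\ind\{Z>\sqrt M\lik(\Vis)\}\bigr].
\]
By the calculation that proved Theorem~\ref{thm:exact}, the $\nu$-integral of the last expectation is $\Prob[Z^*>\sqrt M\lik(\Vis)]$.
By \eqref{eq:moment}, this is at most $e^{CT}M^{-\eta/2}$.

It remains to bound the bias.
By Theorem~\ref{thm:exact}, its $\nu$-integral is $\Prob[\omega\notin\Omega_h]$.
The expected number of individuals created is at most $CNT$.
Each of them undergoes an event within time $h$ with probability at most $|\Marks|Kh$.
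So the integrated bias is at most $CNTh$.
\end{proof}

\para{Running time}
We charge one unit for an arithmetic operation or comparison on real numbers, for an evaluation of $\exp$, $\log$, or a rate function, and for a uniform random number.

\begin{corol}\label{cor:time}
For a time-homogeneous density-dependent model and $0<\varepsilon<1$, one can compute an estimate $\widehat\lik(\Vis)$ satisfying
\begin{equation}\label{eq:eps}
\int\E\bigl|\widehat\lik-\lik\bigr|\dd\nu\le\varepsilon
\end{equation}
in an expected number of operations at most $e^{CT}$ times a polynomial in $N$, $|\Vis|$, and $1/\varepsilon$.
Moreover, if $\Vis$ is drawn from any density $f$, then for every $\delta>0$,
\begin{equation}\label{eq:markov}
\Prob\bigl[|\widehat\lik(\Vis)-\lik(\Vis)|\ge\delta f(\Vis)\bigr]\le\varepsilon/\delta .
\end{equation}
\end{corol}

\begin{proof}
With $C$ and $c$ as in \eqref{eq:main}, take $M=\lceil(2e^{CT}/\varepsilon)^{1/c}\rceil$ and $h=\tau/\lceil2CT/\varepsilon\rceil$.
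Then \eqref{eq:eps} holds, and \eqref{eq:markov} follows from it by Markov's inequality.

The mesh has $O(NT^2/\varepsilon)$ cells, and on each of them $b^z_u(r)$ and $r^+$ are constant.
Equations \eqref{eq:p} and \eqref{eq:g} therefore give $p$ and $g$ at one mesh point explicitly in terms of their values at the next, at a cost of $O(1+|\Vis|)$ per cell.
Equation \eqref{eq:root} then gives $\lik_z(\Vis)$.
We draw $\omega$ cell by cell.
An individual has at most one event in a cell, and drawing it costs $O(1)$.
If a deme ever exceeds $N$, we stop, because then $Z=0$.
Thus $\omega$ has $O(NT/h)$ events.
Finally, $P(\omega)$, $Q_z(\omega)$, and $z(\omega)$ require only integrals of step functions.
\end{proof}

Taking $f=\lik$ in \eqref{eq:markov} gives a bound on the relative error.
Taking $f$ to be the true density of the data shows that the likelihood of any candidate model is computed to within a small multiple of the true likelihood.
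A random initial state can be handled by averaging the estimates for its at most $(N+1)^d$ values.

\para{Arbitrary genealogies}
With one deme, the filter equation of \citet{King2022} is a system of at most $(N+1)^d$ linear differential equations, whatever the genealogy.
Nothing of the kind is to be expected with two demes.

Consider two isolated patches of $N$ hosts each, with SIS dynamics.
The demes are $I_1$ and $I_2$.
An infective in patch $j$ transmits at rate $x_{S_j}/N$, becomes susceptible at rate $1$, and is sampled without removal at rate $1$.
All samples carry the same label, and $T=1$.
This model is density dependent with $K=1$.

\begin{thm}\label{thm:np}
For this model, it is NP-hard to decide whether $\lik(\Vis)>0$, given $N$ in unary, $x_0$, and a genealogy $\Vis$ with rational node times.
Hence, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates every likelihood to within any finite factor.
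\end{thm}

\begin{proof}
It is NP-complete to decide, given a family of three-element subsets of $\{1,\dots,n\}$, whether the $n$ points can be colored with two colors so that no triple is monochromatic \citep{Lovasz1973}.
Given such a family, put $N=3n$ and start with $n$ infectives in each patch.

The genealogy has one tree for each point.
Each tree has a trunk that runs from time $0$ to a sample near time $1$.
Before these final samples, allot disjoint time windows to the triples.
In the first half of a triple's window, each of its three trunks emits $n$ side branches.
In the second half, each of these side branches ends in a sample.
All node times are distinct.

Suppose $\lik(\Vis)>0$, and take a history compatible with $\Vis$ for which $P(\omega)>0$.
Each tree lies in one patch, which we take as the color of its point.
At the middle of a triple's window, its three trees occupy $3(n+1)>N$ distinct hosts.
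They cannot all lie in one patch, so the coloring is proper.

Conversely, take a proper coloring, and assign each trunk to its own initial infective in the corresponding patch.
Let the other initial infectives recover before the first node.
Let the host of each side branch recover after its sample and before the window ends, and let there be no other hidden events.
A patch then holds at most $n$ trunks and $2n$ side branches, so a susceptible is available for every transmission.
These histories have $P>0$ and form a set of positive $\pi_\Vis$-measure.
\end{proof}

\para{Long observation periods}
We now show that the factor $e^{CT}$ in Corollary~\ref{cor:time} cannot in general be replaced by $e^{o(T)}$, unless a well-studied pseudorandom generator can be broken in subexponential time.

Fix $k\ge2$ and $F:\{0,1\}^k\to\{0,1\}$.
An \emph{instance} consists of $4N$ independent uniform tuples $(i_1,\dots,i_k)\in\{1,\dots,N\}^k$, each with an output bit.
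In a \emph{planted} instance, the bit is $F(\sigma_{i_1},\dots,\sigma_{i_k})$, for one hidden uniform $\sigma\in\{0,1\}^N$.
In a \emph{null} instance, the bits are independent and uniform.
The planted bits are the output of the local function of \citet{Goldreich2000}.
It is a standard, unproved hypothesis that for suitable $F$ the two cases cannot be distinguished with constant advantage in polynomial time \citep{Applebaum2016}.
Its exponential form asserts that time $e^{\Omega(N)}$ is needed; see \citet{Applebaum2017} for hypotheses of this type.

\begin{thm}\label{thm:horizon}
For each $F$, there is a time-homogeneous mass-action model, density dependent with $K=1$, with the following property.
Suppose a procedure satisfies \eqref{eq:eps} with $\varepsilon=1/10$ and $T=3kN$.
Then one call to it, on a genealogy with $O(N)$ nodes, and polynomially many further operations give a test that accepts planted instances with probability at least $4/5-o(1)$ and null instances with probability at most $1/10+o(1)$.
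\end{thm}

\begin{proof}
The demes are $*$, $0$, and $1$, and initially $N$ individuals are in $*$.
There is a further compartment for each binary word $w$ of length less than $k$.
These compartments hold a single token, initially at the empty word.

Every event is a sample with one offspring, which we identify with its parent.
For each word $w$ and bit $y$, an individual in deme $y$ is sampled at rate $x_w/N$ and stays in $y$.
An individual in deme $*$ is sampled at rate $x_w/(2N)$ and moves to $y$.
In either case, if the word $wy$ has length less than $k$, the token moves from $w$ to $wy$ and the label is $1$.
Otherwise, the token returns to the empty word and the label is $2+F(wy)$.
Conditions (D1)--(D3) hold with $K=1$.

Events thus form a Poisson process of rate one, and each samples a uniformly chosen individual.
The law is unchanged if each individual's bit is drawn at time $0$.
The genealogy records the times, which samples come from the same individual, and the value of $F$ on each round of $k$ samples.

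Let $\Vis$ have $n$ samples, taken from $\ell$ individuals, and $r=\lfloor n/k\rfloor$ complete rounds.
If the values of $F$ are replaced by independent uniform bits, its density becomes
\[
\lik_0(\Vis)=e^{-T}N^{-n}\frac{N!}{(N-\ell)!}\,2^{-r}.
\]
We have $\lik=2^r\rho\,\lik_0$, where $\rho$ is the fraction of the $2^\ell$ assignments of bits that agree with the labels.
If $r\ge2N$, then either $\lik=0$ or $\lik\ge2^N\lik_0$.
Since $\int\lik\dd\nu=1$, the event $\{r\ge2N,\ \lik>0\}$ has $\lik_0$-probability at most $2^{-N}$.

Given an instance, generate the Poisson times.
With probability $1-o(1)$, we have $2N\le r<4N$; otherwise, reject.
Use the successive entries of the tuples as the sampled individuals, and the output bits as the labels of the rounds.
Up to $o(1)$ in total variation, the resulting genealogy has density $\lik$ in the planted case and $\lik_0$ in the null case.
Accept if $\widehat\lik\ge\lik_0$.

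Apart from events of probability $o(1)$, rejection in the planted case requires $|\widehat\lik-\lik|\ge\lik/2$, and acceptance in the null case requires $|\widehat\lik-\lik|\ge\lik_0$.
By \eqref{eq:markov}, these have probabilities at most $1/5$ and $1/10$, respectively.
\end{proof}

The exponential hypothesis therefore forces a running time of $e^{\Omega(T)}$ for this model, which matches Corollary~\ref{cor:time}.
The polynomial hypothesis already excludes a running time polynomial in both $N$ and $T$.
It is customary to require distinct entries within each tuple.
This conditions on an event whose probability is bounded below, so the same argument applies with a smaller constant $\varepsilon$.

\section{Illustrative examples}\label{sec:illus}

\para{SEIR model}
Take $h=0$, and let $\tilde\beta,\tilde\sigma,\tilde\gamma,\tilde\psi$ be the rates \eqref{eq:b} for the four marks of \S\ref{sec:examples}.
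Put $\tilde\mu=\tilde\beta+\tilde\gamma+\tilde\psi$.
Equations \eqref{eq:p} and \eqref{eq:g} become
\begin{align*}
-p_E'&=\tilde\sigma(p_I-p_E), & -p_I'&=\tilde\beta p_Ip_E+\tilde\gamma-\tilde\mu p_I,\\
-g_{e,E}'&=\tilde\sigma(g_{e,I}-g_{e,E}), & -g_{e,I}'&=\tilde\beta(g_{e,I}p_E+p_Ig_{e,E})-\tilde\mu g_{e,I},
\end{align*}
with $p_E(T)=p_I(T)=1$.
At a node, $g_{e,E}(t_e-)=0$ and
\[
g_{e,I}(t_e-)=
\begin{cases}
\tilde\beta\,(g_{e_1,I}\,g_{e_2,E}+g_{e_1,E}\,g_{e_2,I}),&e\text{ a branch point with children }e_1,e_2,\\
\tilde\psi\,g_{e_1,I},&e\text{ a sample with child }e_1,\\
\tilde\psi\,p_I,&e\text{ a sample with no child.}
\end{cases}
\]
One replicate thus requires two differential equations per branch, one conditional simulation, and the weight \eqref{eq:W}.
The $2^\ell$ deme assignments are never enumerated.

\para{An outbreak from a single case}
Theorem~\ref{thm:main} places no condition on $x_0$, so it applies when there is one initial infective.
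A major outbreak then runs its course on the time scale $\log N$; see \citet{Barbour1975} for the SIR model.
For $T=O(\log N)$, Corollary~\ref{cor:time} gives a running time polynomial in $N$, $|\Vis|$, and $1/\varepsilon$.
No single deterministic trajectory describes such an outbreak, because its early growth is random.
The corrections $\zeta_k$ account for this randomness.

\section{Discussion}\label{sec:disc}

The filter equations of \citet{King2022,King2026} condition on the population history and then account for the genealogy.
We have conditioned on a much coarser object, a code of $O(T)$ bits.
Given the code, the population is close enough to a linear process that the whole discrepancy is $O(T)$ in log likelihood, however many lineages there are.
The estimator evaluates event rates, but never transition probabilities of the population process.

The results have several limitations.
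The constants are crude, we have not analyzed rounding error, and we report no numerical experiments.
We therefore make no claim that the estimator, as it stands, is faster in practice than existing particle filters.
The bound \eqref{eq:markov} gives no relative accuracy for a model whose likelihood is negligible beside that of the true one.
The lower bound in $T$ is conditional and concerns an artificial model, so a polynomial dependence on $T$ remains possible for stable endemic models.
Continuous structure is covered by Theorem~\ref{thm:exact} only insofar as it is a function of the history, and it is not covered by Theorem~\ref{thm:main}.

Finally, \citet{King2026} allow some events that involve several individuals, and we do not.
Some restriction on such events appears to be necessary.
If the $k$ samples of a round in Theorem~\ref{thm:horizon} could be taken in one event, at total rate $N$, the same reduction would work with $T=3$.
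Whether Theorem~\ref{thm:main} extends to events of Moran type, in which the second individual is unobserved, remains open.

\end{document}
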